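\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\LC}{\mathrm{LC}^\infty}
\newcommand{\ot}{\mathbin{\overline{\otimes}}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
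\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Automorphism groups of $\mathrm{II}_1$ factors realize every countable homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every connected countable CW complex $Y$ is weakly homotopy equivalent to the classifying space of the automorphism group of a full, separable $\mathrm{II}_1$ factor $M$. Consequently, the locally trivial $\mathrm{W}^*$-bundles with fibre $M$ over a finite complex $K$ are classified by the homotopy classes of maps from $K$ to $Y$. The proof uses a measurable version of the geometric realization of a simplicial group, rigidity theorems of Popa and Popa--Vaes, and the contractibility of the unitary group.
\end{abstract}

\maketitle

\section{Introduction}

Two topological groups are attached to a separable $\mathrm{II}_1$ factor $M$: the unitary group $U(M)$ with the strong operator topology, and the automorphism group $\Aut(M)$ with the topology of pointwise convergence in $2$-norm. Popa and Takesaki \cite{PT} studied the homotopy types of both, in the spirit of the work of Dixmier and Douady \cite{DD} on $B(\ell^2)$. For the unitary group the answer is now known, since Jekel \cite{Jekel} proved that $U(M)$ is always contractible.

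The automorphism group is known to be contractible for the hyperfinite $\mathrm{II}_1$ factor, and more generally the approximately inner automorphisms of a McDuff factor form a contractible group \cite{PT,Oz24}. If $M$ is full, then Jekel's theorem shows that the closed subgroup $\Inn(M) = U(M)/\T$ is a $K(\Z,2)$. The quotient $\Out(M)$ can be any countable group \cite{Va08}, any compact metrizable group \cite{FV}, and indeed any second countable locally compact group \cite{Va24}. However, Lie groups have very special homotopy types; for instance their $\pi_2$ vanishes and their $\pi_3$ is torsion-free. We show that among countable homotopy types, $\Aut(M)$ is subject to no restriction beyond being a loop space, even when $M$ is full.

\begin{main} \label{thm: realization}
For every connected countable CW complex $Y$, there are a full separable $\mathrm{II}_1$ factor $M$ and a weak homotopy equivalence $Y \to B\Aut(M)$.
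\end{main}

In particular, $\pi_0(\Aut(M))$ can be any countable group, the higher homotopy groups can be any sequence of countable abelian groups, and the Postnikov invariants of the classifying space can be prescribed as well.

The proof has three stages. We first model the loop space of $Y$ by a countable simplicial group $H$, and replace the geometric realization $|H|$ by a Polish group $\cG(H)$ of measurable families of simplices. We show that $\cG(H)$ has the same weak homotopy type as $|H|$, and that it is the centralizer of a countable group of probability measure preserving transformations. Next, we construct a full factor $N$ with $\Aut(N) = \Inn(N) \rtimes \cG(H)$. At this point $\Aut(N)$ is weakly equivalent to $K(\Z,2) \times \Omega Y$. The last stage removes the $K(\Z,2)$ by passing to $M = N \ot L(\F_\infty)$, using that $\Aut(L(\F_\infty))$ is contractible.

The group $\cG(H)$ combines the description of geometric realization by partitions of an interval (see \cite{Dr}) with measurable cochains in the style of Moore (see \cite{AM}). That centralizers can be realized as outer automorphism groups is known from the work of Deprez \cite{De} and Vaes \cite{Va24}. We need a split realization with a Cartan subalgebra and trivial fundamental group, so we include a proof, which follows the method of Popa and Vaes \cite{PV08}. The contraction of $\Aut(L(\F_\infty))$ adapts the argument of \cite{DD}.

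Theorem \ref{thm: realization} also settles how complicated the classification of locally trivial $\mathrm{W}^*$-bundles can be. Evington and Pennig \cite{EP} showed that locally trivial $\mathrm{W}^*$-bundles with fibre $M$ over a compact Hausdorff space $K$ correspond, up to isomorphism over $K$, to principal $\Aut(M)$-bundles. These are classified by $[K, B\Aut(M)]$. If $K$ is a CW complex, then a weak equivalence $Y \to B\Aut(M)$ identifies this set with $[K,Y]$. This gives our second result.

\begin{main} \label{thm: bundles}
For every connected countable CW complex $Y$, there is a full separable $\mathrm{II}_1$ factor $M$ such that, naturally in the finite CW complex $K$, the isomorphism classes of locally trivial $\mathrm{W}^*$-bundles over $K$ with fibre $M$ are in bijection with $[K,Y]$.
\end{main}

For suitable fibres, the bundles are thus classified by $H^n(K;\pi)$ for any $n \geq 1$ and any countable abelian group $\pi$, or by $[K,BU]$, or by the cohomotopy set $[K,S^n]$. All of these bundles are selfless by \cite{JRW}, so the regularity properties obtained there place no restriction on the classification.

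Theorem \ref{thm: realization} concerns weak homotopy type only. We also do not determine which fibrations $K(\Z,3) \to B\Aut(M) \to B\Out(M)$ occur for full factors.

\section{Preliminaries}

We use standard facts about $\mathrm{II}_1$ factors \cite{BO} and simplicial groups \cite{May}. Separability of a factor refers to its predual. Probability spaces are standard, and $\Aut(X)$ denotes the Polish group of measure preserving transformations of $X$. We often use that a continuous surjective homomorphism between Polish groups is open.

A topological group is $\LC$ if for every $k \geq 0$ and every neighborhood $U$ of $1$, there is a neighborhood $V$ of $1$ such that each map $S^k \to V$ is null-homotopic in $U$.

\begin{fact} \label{fact: Michael}
Let $G$ be a Polish group and $K$ a closed normal subgroup which is $\LC$. Then $G \to G/K$ is a Serre fibration. If $G$ is also $\LC$, then so is $G/K$.
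\end{fact}

\begin{proof}
By translation, the cosets of $K$ form an equi-$\mathrm{LC}^n$ family of closed sets for every $n$. Since the quotient map is open, Michael's selection theorem \cite[Theorem 1.2]{Mi} applies. It shows that a map from a finite-dimensional compact metric space to $G/K$ lifts to $G$ near any given point, with any prescribed lift at that point. Hence the pullback of $G \to G/K$ to a cube is a locally trivial principal $K$-bundle, and the homotopy lifting property follows.

For the second claim, let $f_j: S^k \to G/K$ converge uniformly to $1$. Together these maps define a continuous map on the one-point compactification of $\N \times S^k$. Lift it near $\infty$, sending $\infty$ to $1$. The resulting lifts of $f_j$ converge uniformly to $1$. Thus for any neighborhood $U$ of $1$ in $G/K$, they are eventually null-homotopic in the preimage of $U$.
\end{proof}

Next we recall two properties of generalized Bernoulli actions. For $D \in \Aut(X)$, we write $D^J$ for the transformation of $X^J$ that applies $D$ in every coordinate.

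\begin{fact} \label{fact: Bernoulli}
Let a countable group $\Lambda$ act on a countable set $J$, and let $X$ be a probability space that is not a single point.
\begin{enumerate}[(1)]
\item The action $\Lambda \acts X^J$ is ergodic if and only if $\Lambda$ has no finite orbit in $J$. In this case it is weakly mixing.
\item Suppose $\Lambda \acts J$ is transitive and the stabilizer of $j \in J$ has no finite orbit in $J \setminus \{j\}$. Then the centralizer of $\Lambda$ in $\Aut(X^J)$ is $\{D^J : D \in \Aut(X)\}$.
\end{enumerate}
\end{fact}

\begin{proof}
Claim (1) is standard; see \cite{PV08}. In (2), it follows from (1) that the functions fixed by the stabilizer of $j$ are exactly the functions of the $j$th coordinate. An element of the centralizer preserves this algebra, so it acts on the $j$th coordinate by some $D \in \Aut(X)$. By transitivity, it acts by $D$ on every coordinate.
\end{proof}

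We need the following special cases of three rigidity theorems. Here $\prec$ denotes Popa's intertwining relation.

\begin{thm}[Popa {\cite[Theorem 1.1]{Po}}] \label{thm: cocycle}
Let $X$ be non-atomic, and let $\Gamma \acts X^I$ be a probability measure preserving action of a countable group. Let $\Lambda_1, \Lambda_2$ be commuting normal subgroups of $\Gamma$ that act through permutations of $I$. Suppose that $\Lambda_1$ is non-amenable and has amenable stabilizers in $I$, and that $\Lambda_2$ has no finite orbit in $I$. Then every cocycle for $\Gamma \acts X^I$ with values in a countable group or in $\T$ is cohomologous to a homomorphism.
\end{thm}

In the terminology of \cite{Po}, the hypotheses imply that $\Lambda_1 \Lambda_2$ acts s-malleably, $\Lambda_1$ has stable spectral gap, and $\Lambda_2$ is weakly mixing.

\begin{thm}[Popa--Vaes {\cite[Theorem 1.1]{PVhyp}}] \label{thm: Cartan}
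Let $\Gamma$ be a finite product of non-elementary hyperbolic groups. For every free ergodic probability measure preserving action $\Gamma \acts X$, all Cartan subalgebras of $L^\infty(X) \rtimes \Gamma$ are unitarily conjugate.
\end{thm}

\begin{thm}[Popa--Vaes {\cite[Theorem 1.6]{PVfree}}] \label{thm: dichotomy}
Let $D$ be a tracial von Neumann algebra, and let $A \subseteq D \ot L(\F_\infty)$ be amenable relative to $D$. Then either $A \prec D$, or the algebra generated by the normalizer of $A$ is amenable relative to $D$.
\end{thm}

Since $\F_\infty$ is non-amenable, $D \ot L(\F_\infty)$ is not amenable relative to $D$. So if $A$ is regular in Theorem \ref{thm: dichotomy}, then $A \prec D$.

\begin{fact} \label{fact: intertwining}
Let $P_1, P_2$ be von Neumann subalgebras of a separable $\mathrm{II}_1$ factor $M$.
\begin{enumerate}[(1)]
\item If $P_1 \not\prec P_2$, then $A \not\prec P_2$ for some abelian subalgebra $A \subseteq P_1$ \cite[Corollary F.14]{BO}.
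\item If $P_1 \prec P_2$, then $P_2' \cap M \prec P_1' \cap M$ \cite[Lemma 3.5]{Va08}.
\item Suppose $M = P_1 \ot Q_1 = P_2 \ot Q_2$ are decompositions into $\mathrm{II}_1$ factors and $P_1 \prec P_2$. Then there are a decomposition $M = P_2^t \ot Q_2^{1/t}$ and $u \in U(M)$ with $uP_1u^* \subseteq P_2^t$ \cite[Proposition 12]{OP}. Hence $P_2^t = uP_1u^* \ot D$ and $uQ_1u^* = D \ot Q_2^{1/t}$ for some finite factor $D$.
\end{enumerate}
\end{fact}

Finally, we record two topological properties of the free group factor.

\begin{fact} \label{fact: free group factor}
Let $Q = L(\F_\infty)$. Then $U(Q)$ is contractible and $\LC$, and $\Aut(Q)$ is contractible.
\end{fact}

\begin{proof}
For $U(Q)$ we use the contraction of \cite{PT}. By \cite{Ra}, there is a continuous flow $(\theta_s)$ on $Q \ot B(\ell^2)$ with $\Tr \circ\, \theta_s = e^{-s} \Tr$. Such a flow is a dual action \cite[Chapter XII]{Ta}, so there is a projection $p$ of trace $1$ with $\theta_s(p) \leq p$ for $s \geq 0$. Identify $Q$ with the corner cut by $p$. The homotopy
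\[
u \mapsto \theta_s(u) + p - \theta_s(p), \qquad s \in [0,\infty],
\]
multiplies the distance $\norm{u - p}_2$ by $e^{-s/2}$. It therefore contracts $U(Q)$, as well as every ball around the identity.

For $\Aut(Q)$, realize $Q$ as the algebra generated by the free semicircular process $s(\xi)$, $\xi \in L^2([0,1];\R)$ \cite{VDN}. Then $Q = Q_{[0,t]} * Q_{[t,1]}$, where each free factor is generated by the $s(\xi)$ with $\xi$ supported in the indicated interval. For $t \in (0,1]$, let $V_t$ be the isometry $V_t\xi(x) = t^{-1/2} 1_{[0,t]}(x)\xi(x/t)$, and let $\rho_t: Q \to Q_{[0,t]}$ be the induced isomorphism. Set $h_t(\beta) = (\rho_t \beta \rho_t^{-1}) * \id$ and $h_0(\beta) = \id$. For $t > 0$, we have
\[
h_t(\beta)(s(\xi)) = \rho_t \beta (s(V_t^*\xi)) + s(1_{[t,1]}\xi).
\]
This is jointly $2$-norm continuous in $(t,\beta)$, and it tends to $s(\xi)$ as $t \to 0$, uniformly in $\beta$. Since the $s(\xi)$ generate $Q$, the map $h$ is a homotopy from the constant map to the identity of $\Aut(Q)$.
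\end{proof}

\section{Proof of the main theorem}

The first stage is to build a Polish group with a given homotopy type. Let $O_k$ be the set of $x \in [0,1]^{k+1}$ with $x_0 < \dots < x_k$, equipped with normalized Lebesgue measure. Let $\partial_i: O_k \to O_{k-1}$ omit the $i$th entry. For a countable simplicial group $H$ with face maps $d_i$, define
\[
\cG(H) = \Big\{ (g_k) \in \prod_{k \geq 0} L^0(O_k,H_k) : d_i g_k(x) = g_{k-1}(\partial_i x) \text{ a.e., for } k \geq 1, \ 0 \leq i \leq k \Big\}.
\]
With pointwise multiplication and the topology of convergence in measure, this is a Polish group. We identify $O_k$ with the $(k+1)$-element subsets $F$ of $[0,1]$ and write $g(F)$ for the value of $g_k$ at $F$.

There is a natural map $\iota_H: |H| \to \cG(H)$. For $t$ in the standard $n$-simplex, let $f_t: [0,1] \to \{0,\dots,n\}$ be the nondecreasing step function taking the value $i$ on an interval of length $t_i$. For $h \in H_n$, set
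\[
\iota_H(h,t)_k(x) = (f_t \circ x)^* h \in H_k,
\]
where $x \in O_k$ is viewed as an increasing map on $\{0,\dots,k\}$. This is continuous in $t$ and respects the identifications that define $|H|$. The definitions of $\cG$ and $\iota$ make sense and are natural for all countable simplicial sets, and both $|\cdot|$ and $\cG$ preserve finite products. Therefore $\iota_H$ is a continuous homomorphism.

\begin{lem} \label{lem: exact}
If $1 \to H' \to H \to H'' \to 1$ is an exact sequence of countable simplicial groups, then $1 \to \cG(H') \to \cG(H) \to \cG(H'') \to 1$ is exact.
\end{lem}

\begin{proof}
Only surjectivity needs proof. Let $g \in \cG(H'')$, and fix Borel representatives. By Fubini's theorem, there is $x_* \in (0,1)$ such that the face identities hold for $F \cup \{x_*\}$ and all its subsets, for almost every $F$ of each cardinality.

Choose any lift $\tilde g(\{x_*\}) \in H_0$ of $g(\{x_*\})$. We define $\tilde g(F \cup \{x_*\})$ and $\tilde g(F)$ by induction on $|F| \geq 1$. The simplices $\tilde g(F' \cup \{x_*\})$, where $F'$ ranges over the subsets of $F$ with one point removed, form a horn in $H$ lying over $g(F \cup \{x_*\})$. A surjection of simplicial groups is a Kan fibration, so this horn has a filler that maps to $g(F \cup \{x_*\})$. Let $\tilde g(F \cup \{x_*\})$ be the first such filler in a fixed enumeration, and let $\tilde g(F)$ be its face opposite to $x_*$. These choices are measurable. By the simplicial identities, the faces of $\tilde g(F)$ are the simplices $\tilde g(F')$. Thus $\tilde g \in \cG(H)$ lifts $g$.
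\end{proof}

\begin{lem} \label{lem: equivalence}
For every countable simplicial group $H$, the homomorphism $\iota_H: |H| \to \cG(H)$ is a weak homotopy equivalence.
\end{lem}

\begin{proof}
Call $H$ \emph{good} if $\iota_H$ is a weak equivalence. Consider an exact sequence as in Lemma \ref{lem: exact} in which $H'$ is good and $\cG(H')$ is $\LC$. Then $\cG(H) \to \cG(H'')$ is a Serre fibration by Fact \ref{fact: Michael}, and so is $|H| \to |H''|$. By the five lemma,
\begin{equation} \label{eq: five}
H \text{ is good if and only if } H'' \text{ is good.}
\end{equation}

We begin with two families of examples. For a countable group $B$, let $C^n(B)$ be the simplicial group of normalized $n$-cochains. Its $k$-simplices are the $B$-valued functions on the $n$-dimensional faces of $\Delta^k$. Every map $\partial \Delta^k \to C^n(B)$ extends to $\Delta^k$, so $|C^n(B)|$ is contractible. Moreover $\cG(C^n(B)) = L^0(O_n,B)$. This group is contractible and $\LC$, because we can replace the values of a function by $1$ on a continuously increasing family of sets. Hence $C^n(B)$ is good.

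Let $Z^n(\pi) \subseteq C^n(\pi)$ be the subgroup of cocycles, where the countable group $\pi$ is assumed abelian if $n \geq 1$. The simplicial group $Z^0(\pi)$ is constant, and $\cG(Z^0(\pi)) = \pi$ is discrete. For $n \geq 1$, the coboundary map gives an exact sequence
\[
0 \to Z^{n-1}(\pi) \to C^{n-1}(\pi) \to Z^n(\pi) \to 0.
\]
By \eqref{eq: five}, Fact \ref{fact: Michael} and induction on $n$, each $Z^n(\pi)$ is good and $\cG(Z^n(\pi))$ is $\LC$.

Now let $H$ be arbitrary. Let $S_n \subseteq H_n$ be the group of simplices all of whose faces are trivial, with $S_0 = H_0$. Let $B_n \subseteq S_n$ be the group of null-homotopic ones. Then $B_n$ is normal in $H_n$, and $S_n/B_n = \pi_n := \pi_n(H)$. Define normal simplicial subgroups
\[
H = R_{-1} \supseteq R_0' \supseteq R_0 \supseteq R_1' \supseteq R_1 \supseteq \cdots
\]
as follows. The group $R_n$ consists of the simplices whose faces of dimension at most $n$ are trivial. The group $R_n'$ consists of the simplices of $R_{n-1}$ whose $n$-dimensional faces lie in $B_n$. We claim that recording the $n$-dimensional faces gives isomorphisms
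\begin{equation} \label{eq: layers}
R_n'/R_n \cong C^n(B_n), \qquad R_{n-1}/R_n' \cong Z^n(\pi_n).
\end{equation}

By the homotopy addition theorem, elements $z_0,\dots,z_{n+1} \in S_n$ are the faces of an $(n+1)$-simplex if and only if their classes in $\pi_n$ satisfy the cocycle identity. So both maps in \eqref{eq: layers} are well defined and injective. For surjectivity, take an $S_n$-valued function on the $n$-faces of $\Delta^k$ whose reduction modulo $B_n$ is a cocycle. It defines a map from the $n$-skeleton of $\Delta^k$ to $H$, and this map extends over all $(n+1)$-faces containing the vertex $0$. The enlarged domain is a cone with apex $0$, and hence contractible. Since $H$ is a Kan complex, the map extends to $\Delta^k$. This proves \eqref{eq: layers}.

By \eqref{eq: five}, \eqref{eq: layers} and induction, every $H/R_n$ is good, and the maps $\cG(H/R_n) \to \cG(H/R_{n-1})$ are Serre fibrations. The map $H \to H/R_n$ is bijective in degrees at most $n$. It follows that $\cG(H) = \varprojlim \cG(H/R_n)$, and that $\pi_k(H) \to \pi_k(H/R_n)$ is an isomorphism for $n > k$. In particular, the homotopy groups of the tower $\cG(H/R_n)$ stabilize in each degree. Milnor's exact sequence for a tower of fibrations now gives, for large $n$,
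\[
\pi_k(\cG(H)) \cong \pi_k(\cG(H/R_n)) \cong \pi_k(|H/R_n|) \cong \pi_k(|H|).
\]
By naturality of $\iota$, the composite is the inverse of the map induced by $\iota_H$.
\end{proof}

Next, we express the equations that define $\cG(H)$ as commutation relations.

\begin{lem} \label{lem: centralizer}
For every countable simplicial group $H$, the Polish group $\cG(H)$ is isomorphic to the centralizer of a countable subgroup of $\Aut(X_0)$, for some probability space $X_0$.
\end{lem}

\begin{proof}
Let $\Omega_0 = [0,1]^{\N}$ with product measure. For a nonempty finite set $F \subseteq \N$ and $\omega \in \Omega_0$, put $\omega_F = \{\omega_j : j \in F\}$. Let
\[
E = \bigsqcup_F E_F, \qquad E_F = \{F\} \times H_{|F|-1}.
\]
Let $V = (\Z/2)^E$, which is a compact ring with Haar measure, and let $X_0 = \Omega_0 \times V^{\N}$. For $g \in \cG(H)$, define a permutation of $E$ by $\sigma_g(\omega)(F,h) = (F, g(\omega_F)h)$. Then
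\[
g \cdot (\omega,(v_n)_n) = (\omega, (v_n \circ \sigma_g(\omega)^{-1})_n)
\]
defines a continuous injective homomorphism $\cG(H) \to \Aut(X_0)$.

We use two kinds of partially defined maps $\psi_\omega: E_F \to E$. The first kind are the right translations $(F,h) \mapsto (F,hh_0)$ with $h_0 \in H_{|F|-1}$. The second kind are the maps $(F,h) \mapsto (F \setminus \{j\}, d_i h)$, where $|F| \geq 2$, $j \in F$, and $i$ is the position of $\omega_j$ in the ordered set $\omega_F$. For each such map, let $\Psi_\omega(v) \in V$ equal $v \circ \psi_\omega$ on $E_F$ and $0$ elsewhere. Let $\Lambda_0$ be generated by the following countably many measure preserving transformations.
\begin{enumerate}[(a)]
\item For each finitary permutation of $\N$ and each set $B$ in a countable algebra generating the Borel sets of $\Omega_0$, the map that permutes the $v_n$ accordingly if $\omega \in B$, and does nothing otherwise.
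\item The maps that replace $v_1$ by $v_1 + v_2$, by $v_1 + v_2v_3$, or by $v_1 + \Psi_\omega(v_2)$.
\item For each finitary permutation $\tau$ of $\N$, the map that permutes the coordinates of $\omega$ by $\tau$, and permutes the coordinates of every $v_n$ by $(F,h) \mapsto (\tau F,h)$.
\end{enumerate}
All of these commute with $\cG(H)$.

Conversely, suppose $T \in \Aut(X_0)$ commutes with $\Lambda_0$. The set of points moved by a map in (a) is $B \times V^{\N}$, up to a null set, whenever the permutation is nontrivial. So $T$ preserves these sets, and hence it fixes the coordinate $\omega$. By (a) and Fact \ref{fact: Bernoulli}(2), it acts on almost every fibre as $D_\omega^{\N}$ for some measure preserving transformation $D_\omega$ of $V$.

By the first map in (b), $D_\omega$ is additive almost everywhere. Composing with the characters of $V$, we see that it agrees almost everywhere with a continuous group automorphism. By the second map in (b), this automorphism is multiplicative. It therefore permutes the minimal idempotents of $V$, and so $D_\omega v = v \circ \sigma_\omega^{-1}$ for some permutation $\sigma_\omega$ of $E$.

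By the remaining maps in (b), $\sigma_\omega$ preserves each $E_F$ and commutes with every $\psi_\omega$. Hence it acts on $E_F$ as left multiplication by an element $\gamma_F(\omega) \in H_{|F|-1}$, and these elements satisfy the face identities. By (c), we have $\gamma_{\tau F}(\tau\omega) = \gamma_F(\omega)$. Taking $\tau$ to fix $F$ pointwise and using Fact \ref{fact: Bernoulli}(1), we find that $\gamma_F(\omega)$ depends only on $(\omega_j)_{j \in F}$. Taking arbitrary $\tau$, we get $\gamma_F(\omega) = g(\omega_F)$ for a single $g \in \cG(H)$. Thus $\cG(H)$ maps onto the centralizer of $\Lambda_0$, and the map is open because both groups are Polish.
\end{proof}

For the second stage, we transfer this centralizer to an action of one fixed group,
\[
\Gamma = \Lambda_1 \times \Lambda_2 \times \Lambda_3, \qquad \Lambda_j = \Alt(5) * \Alt(5+j).
\]
The $\Lambda_j$ are perfect, icc, non-elementary hyperbolic, and not inner amenable. They are centreless, directly indecomposable and pairwise non-isomorphic, so every automorphism of $\Gamma$ has the form $\theta_1 \times \theta_2 \times \theta_3$.

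\begin{lem} \label{lem: marker}
Each $\Lambda_j$ has an infinite cyclic subgroup $\Sigma_j$ such that $\Sigma_j$ has no finite orbit in $\Lambda_j/\Sigma_j$ except the base point, and $\theta(\Sigma_j)$ has no finite orbit in $\Lambda_j/\Sigma_j$ for any outer automorphism $\theta$ of $\Lambda_j$.
\end{lem}

\begin{proof}
Let $a_1,a_2,a_3 \in \Alt(5)$ have orders $2,3,5$; then they generate $\Alt(5)$. Let $b_1,b_2,b_3$ be nontrivial elements generating $\Alt(5+j)$. Let $\Sigma_j$ be generated by $\lambda = a_1b_1a_2b_2a_3b_3$. Both claims will follow once we show that an automorphism $\theta$ with $\theta(\Sigma_j) \cap \Sigma_j \neq \{1\}$ is conjugation by an element of $\Sigma_j$.

The images under $\theta$ of the two free factors are maximal finite subgroups that generate $\Lambda_j$, so they stabilize adjacent vertices of the Bass--Serre tree. As the factors are not isomorphic, $\theta = \Ad(g) \circ (\alpha * \beta)$ for some $g \in \Lambda_j$ and automorphisms $\alpha, \beta$ of the factors. Suppose $\theta(\lambda^k) = \lambda^l$ with $k \geq 1$. Then the words $(\alpha * \beta)(\lambda)^k$ and $\lambda^l$ are cyclic permutations of each other. Comparing the orders of their letters from $\Alt(5)$ shows that $l = k$ and that the shift is a multiple of the length of $\lambda$. Hence $\alpha$ and $\beta$ fix all $a_i$ and $b_i$, so they are trivial. Now $g$ commutes with $\lambda^k$. Since $\lambda$ is not a proper power, $g \in \Sigma_j$.
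\end{proof}

\begin{lem} \label{lem: action}
Let $G$ be the centralizer of a countable subgroup of $\Aut(X_0)$. There is a free, weakly mixing, strongly ergodic action $\Gamma \acts \tX$ satisfying the hypotheses of Theorem \ref{thm: cocycle}, whose centralizer is isomorphic to $G$ and whose normalizer in $\Aut(\tX)$ is $\Gamma \cdot G$.
\end{lem}

\begin{proof}
Give $\{0,1\}$ the weights $1/3$ and $2/3$, so that it has no nontrivial automorphism. Enumerate the countable subgroup as $(\ell_n)_{n \in \N}$.

We first reduce to three generators. Let $\F_2 = \langle a,b \rangle$ act on $W = \{0,1\}^{\F_2/\langle a \rangle}$. By Fact \ref{fact: Bernoulli}, this action is ergodic and has trivial centralizer. Partition $W$ into sets $W_n$ of positive measure. On $X_0 \times W$, let $s_1 = \id \times a$ and $s_2 = \id \times b$, and let $s_3(x,w) = (\ell_n x,w)$ for $w \in W_n$. A transformation commuting with $s_1$ and $s_2$ preserves their fixed algebra $L^\infty(X_0)$. Its maps between fibres centralize $\F_2$, so it has the form $D \times \id$. It also commutes with $s_3$ exactly when $D \in G$.

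Next, let $X_1 = X_0 \times W \times \{1,\dots,8\}$. Let $c \in \Aut(X_1)$ act by $s_i$ on the $i$th sheet for $i \leq 3$, and trivially on the other sheets. Let $\Alt(8)$ permute the sheets. Let $\Alt(5)$ act by the conjugate under $c$ of its permutation action on the first five sheets. This defines an action of $\Lambda_3$. Each sheet is the fixed set of its stabilizer in $\Alt(8)$, so a transformation commuting with $\Alt(8)$ acts on all sheets by the same map $D'$. It commutes with $\Alt(5)$ exactly when $s_i^{-1} D' s_i = D'$ for $i \leq 3$. Thus the centralizer of $\Lambda_3 \acts X_1$ is $G$.

Let $X_2 = \{0,1\}^{\Lambda_3/\Sigma_3}$. By Lemma \ref{lem: marker} and Fact \ref{fact: Bernoulli}, the action $\Lambda_3 \acts X_2$ is faithful and ergodic, with trivial centralizer. Let $X = X_1 \sqcup X_2$, where $X_2$ has mass $2/3$. This space is non-atomic. Finally, put
\[
I = \Lambda_1/\Sigma_1 \times \Lambda_2/\Sigma_2, \qquad \tX = X^I.
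\]
Let $\Lambda_1 \times \Lambda_2$ permute the coordinates, and let $\Lambda_3$ act in every coordinate. We let $G$ act in every coordinate as well, trivially on $X_2$. The hypotheses of Theorem \ref{thm: cocycle} hold. The representation of $\Lambda_1$ on $L^2(\tX) \ominus \C$ is a sum of representations induced from amenable subgroups, so the action is strongly ergodic. It is weakly mixing by Fact \ref{fact: Bernoulli}(1).

To check freeness, let $\gamma \in \Gamma$ be nontrivial. If its component in $\Lambda_1 \times \Lambda_2$ is nontrivial, then it moves a point of $I$, and its fixed set is null because $X$ is non-atomic. Otherwise $\gamma \in \Lambda_3$ moves a subset of $X$ of positive measure, and its fixed set in $\tX$ is null because $I$ is infinite.

Now suppose $T \in \Aut(\tX)$ satisfies $T\gamma T^{-1} = \theta(\gamma)$ for an automorphism $\theta = \theta_1 \times \theta_2 \times \theta_3$ of $\Gamma$. The group $\Sigma_1 \times \Sigma_2$ is not ergodic on $\tX$, so neither is $\theta_1(\Sigma_1) \times \theta_2(\Sigma_2)$. The latter group thus has a finite orbit in $I$, and Lemma \ref{lem: marker} shows that $\theta_1$ and $\theta_2$ are inner. After multiplying $T$ by an element of $\Gamma$, we may assume that they are trivial.

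Fact \ref{fact: Bernoulli}(2) then gives $T = D^I$, where $D \in \Aut(X)$ conjugates the action of $\Lambda_3$ to its composition with $\theta_3$. Since $X_2$ is the only ergodic component of mass greater than $1/2$, it is preserved by $D$. As $\Sigma_3$ is not ergodic on $X_2$, the same argument shows that $\theta_3$ is inner. Multiplying by an element of $\Gamma$ once more, we may assume that $D$ commutes with $\Lambda_3$. Then $D$ is trivial on $X_2$ and restricts to an element of $G$ on $X_1$. Hence the normalizer is $\Gamma \cdot G$. Since $\Gamma$ has trivial centre, the centralizer is $G$.
\end{proof}

\begin{lem} \label{lem: factor}
In the setting of Lemma \ref{lem: action}, the $\mathrm{II}_1$ factor $N = L^\infty(\tX) \rtimes \Gamma$ is full and has trivial fundamental group. The natural continuous action $\alpha: G \to \Aut(N)$ induces a bijection $G \to \Out(N)$.
\end{lem}

\begin{proof}
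The action is strongly ergodic and $\Gamma$ is not inner amenable, so $N$ is full \cite{Ch}. Write $A = L^\infty(\tX)$, and let $(u_\gamma)$ be the canonical unitaries. The automorphism $\alpha_g$ acts by $g$ on $A$ and fixes each $u_\gamma$.

Let $\Theta: N \to pNp$ be an isomorphism, where $p = 1_B \in A$ has trace $t > 0$. By Theorem \ref{thm: Cartan}, after a unitary conjugation we may assume that $\Theta(A) = Ap$. Then $\Theta$ induces an isomorphism $\pi: \tX \to B$ that multiplies the measure by $t$ and satisfies $\pi(\Gamma x) = \Gamma \pi(x) \cap B$ \cite{FM}. Apply Theorem \ref{thm: cocycle} to the cocycle defined by $\pi(\gamma x) = c(\gamma,x)\pi(x)$. We obtain a measurable map $\varphi: \tX \to \Gamma$ and a homomorphism $\theta: \Gamma \to \Gamma$ such that $T(x) = \varphi(x)\pi(x)$ satisfies
\[
T(\gamma x) = \theta(\gamma) T(x).
\]

The map $T$ is injective on a set $S$ of positive measure, namely any non-null set where $\varphi$ is constant. So the translates of $S$ by $\ker \theta$ are disjoint. Hence $\ker \theta$ is finite, and it is trivial because $\Gamma$ is icc. If $\gamma T(x) = T(x')$, then $x' = \gamma' x$ for some $\gamma' \in \Gamma$, and freeness gives $\gamma = \theta(\gamma')$. Therefore $T$ is injective, its range has measure $t$, and the translates of its range by distinct cosets of $\theta(\Gamma)$ are disjoint. It follows that $\theta(\Gamma)$ has finite index, so it acts ergodically by weak mixing. The range of $T$ is $\theta(\Gamma)$-invariant, and we conclude that $t = 1$ and $\theta$ is onto. In particular, the fundamental group is trivial.

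By Lemma \ref{lem: action}, we have $T \in \Gamma \cdot G$. Also $T\pi^{-1}$ belongs to the full group of the action. So after composing $\Theta$ with an inner automorphism and some $\alpha_g$, we may assume that $\Theta$ fixes $A$ pointwise. Then $\Theta(u_\gamma) = c_\gamma u_\gamma$ for a $\T$-valued cocycle $(c_\gamma)$. By Theorem \ref{thm: cocycle}, this cocycle is cohomologous to a character of $\Gamma$. Since $\Gamma$ is perfect, it is a coboundary, and $\Theta$ is inner. Thus $G \to \Out(N)$ is surjective.

Finally, if $\alpha_g$ is inner, then $gx = \varphi(x)x$ for some measurable $\varphi: \tX \to \Gamma$. Since $g$ commutes with $\Gamma$, we have $\varphi(\gamma x) = \gamma \varphi(x) \gamma^{-1}$. The distribution of $\varphi$ is then a conjugation invariant probability measure on an icc group. Hence $\varphi = 1$ and $g = 1$.
\end{proof}

For the third stage, we tensor with $Q = L(\F_\infty)$. The next lemma shows that automorphisms cannot mix the two tensor factors.

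\begin{lem} \label{lem: tensor}
Let $N$ be a separable $\mathrm{II}_1$ factor with a Cartan subalgebra and trivial fundamental group, and let $M = N \ot Q$. Every automorphism of $M$ has the form $\Ad(u) \circ (\theta_1 \otimes \theta_2)$ with $u \in U(M)$, $\theta_1 \in \Aut(N)$ and $\theta_2 \in \Aut(Q)$.
\end{lem}

\begin{proof}
Let $\Theta \in \Aut(M)$, and suppose first that $\Theta(N) \not\prec N$. By Fact \ref{fact: intertwining}(1), there is an abelian subalgebra $A \subseteq \Theta(N)$ with $A \not\prec N$. Since $\Theta(Q)$ commutes with $A$, Theorem \ref{thm: dichotomy} shows that $\Theta(Q)$ is amenable relative to $N$. As $\Theta(Q)$ is regular in $M$, the same theorem gives $\Theta(Q) \prec N$. By Fact \ref{fact: intertwining}(3), some amplification $N^t$ is isomorphic to $D \ot Q$ for a finite factor $D$. Let $A_t$ be a Cartan subalgebra of $D \ot Q$. Then $A_t \prec D$ by Theorem \ref{thm: dichotomy}, and Fact \ref{fact: intertwining}(2) yields $Q \prec A_t$. This is impossible because $A_t$ is abelian.

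Hence $\Theta(N) \prec N$. By Fact \ref{fact: intertwining}(3), after a unitary conjugation we have
\[
N^t = \Theta(N) \ot D, \qquad \Theta(Q) = D \ot Q^{1/t}.
\]
The factor $Q$ is prime \cite{Oz04}, so $D \cong M_n(\C)$ for some $n$. Then $N \cong N^{t/n}$, which forces $t = n$. We may therefore take $N^t = N \otimes M_n(\C)$ for a matrix subalgebra $M_n(\C) \subseteq Q$. Inside this factor, $D$ is unitarily conjugate to $1 \otimes M_n(\C)$. After a further unitary conjugation, we get $\Theta(N) = N$, and consequently $\Theta(Q) = Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: realization}]
Choose a countable reduced simplicial set whose realization is homotopy equivalent to $Y$, and let $H$ be its Kan loop group \cite{May}. Then $H$ is a countable simplicial group, and there is a weak equivalence $Y \to B|H|$. Let $G = \cG(H)$. By Lemmas \ref{lem: centralizer}, \ref{lem: action} and \ref{lem: factor}, there is a full separable $\mathrm{II}_1$ factor $N$, with a Cartan subalgebra and trivial fundamental group, and a continuous action $\alpha: G \to \Aut(N)$ inducing a bijection onto $\Out(N)$. Let $M = N \ot Q$. This factor is full, being a tensor product of full $\mathrm{II}_1$ factors \cite[Corollary 2.3]{Co}.

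Consider the Polish group
\[
\widetilde{G} = U(M) \rtimes (G \times \Aut(Q))
\]
and the continuous homomorphism
\[
\Phi: \widetilde{G} \to \Aut(M), \qquad \Phi(u,g,\beta) = \Ad(u) \circ (\alpha_g \otimes \beta).
\]
By Lemmas \ref{lem: factor} and \ref{lem: tensor}, $\Phi$ is surjective, and hence open. A tensor product of two automorphisms is inner only if both are inner. Therefore
\[
\ker \Phi = \{ (1 \otimes v^*, 1, \Ad(v)) : v \in U(Q) \},
\]
which is homeomorphic to $U(Q)$. By Facts \ref{fact: Michael} and \ref{fact: free group factor}, $\Phi$ is a Serre fibration with contractible fibres, so it is a weak equivalence.

As a space, $\widetilde{G}$ is the product $U(M) \times G \times \Aut(Q)$. The first factor is contractible by \cite{Jekel}, and the third by Fact \ref{fact: free group factor}. Hence the inclusion $G \to \widetilde{G}$ is a homotopy equivalence. Together with Lemma \ref{lem: equivalence}, this shows that the continuous homomorphism
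\[
|H| \xrightarrow{\ \iota_H\ } G \longrightarrow \widetilde{G} \xrightarrow{\ \Phi\ } \Aut(M)
\]
is a weak equivalence. By the long exact sequences of the universal bundles, it induces a weak equivalence $B|H| \to B\Aut(M)$. Composing with $Y \to B|H|$ completes the proof.
\end{proof}

\end{document}
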